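\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Om}{\Omega}
\newcommand{\rt}{\rightarrow}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\projdim}{\operatorname{projdim}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{point}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hilbert polynomials of Tor]{Hilbert polynomials of Tor over hypersurfaces and beyond}
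\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\m)$ be a Cohen--Macaulay local ring of dimension $d\geq 1$ and $I$ an $\m$-primary ideal. Puthenpurakal proved that, over a hypersurface, the degree of $n\mapsto \ell(\Tor_1^A(M,A/I^{n+1}))$ is the same for all non-free maximal Cohen--Macaulay modules $M$. We show that, for every $M$ and every $n$, this length lies between two explicit and sharp multiples of $\beta_1(M)\beta_{d+1}(A/I^{n+1})$. For $d\geq 2$ we describe the degrees that can occur over any Cohen--Macaulay ring, and obtain a necessary and sufficient condition for them to be independent of $M$. There are Gorenstein factorial rings of every codimension at least three that satisfy this condition. In contrast, our uniform lower bound characterizes hypersurfaces among the singular rings of dimension at least two with a canonical module.
\end{abstract}

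\maketitle

\section{Introduction}

Unless we say otherwise, $(A,\m,k)$ is a non-regular Cohen--Macaulay local ring of dimension $d\geq 1$, the ideal $I$ is $\m$-primary, and modules are finitely generated. We write $\ell$ for length, $\beta_i$ for Betti numbers and $\Om^i$ for syzygies. For a maximal Cohen--Macaulay (MCM) module $M$ put
\[
t_I(M,n)=\ell(\Tor^A_1(M,A/I^{n+1})),\qquad b_I(n)=\beta_{d+1}(A/I^{n+1})=t_I(\Om^dk,n).
\]
For large $n$ the first function agrees with a polynomial $t_I^M(z)$ of degree at most $d-1$, see \cite{Ko,Theo}. The zero polynomial has degree $-1$. Let $r_I$ be the degree of the polynomial attached to $b_I$. We say that $A$ has \emph{property} (P) if $\deg t^M_I=r_I$ for every $\m$-primary ideal $I$ and every non-free MCM module $M$.

Puthenpurakal \cite[Theorem 1.1]{P2} proved that hypersurfaces have property (P), using Takahashi's classification of thick subcategories \cite{T}. In \cite{P3} he replaced $A/I^{n+1}$ by $N/I^{n+1}N$ with $N$ perfect. Over other rings the degree is known for special ideals \cite{P1,KT}, while the analogues of (P) for arbitrary $I$ concern large homological degrees. To state them, let $r^i_I(M)$ be the degree of $n\mapsto\ell(\Tor_i^A(M,A/I^{n+1}))$. The equality
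\begin{equation}\label{limsup}
\limsup_{i\rt\infty}r_I^i(M)=r_I
\end{equation}
holds for MCM test modules over Gorenstein rings with uncountable residue field, by Paul and Puthenpurakal \cite[Theorem VII]{PP}. It also holds for non-free MCM modules over dominant rings with infinite residue field \cite[Theorem 1.1]{P5}. It can fail over complete intersections \cite{P4}.

Our first result replaces the equality of degrees over a hypersurface by inequalities that hold for every $n$ and are uniform in $M$. Let $e(I)$ be the multiplicity of $I$, and let $\rho$ be its reduction number with respect to some minimal reduction. If $k$ is finite, $\rho$ is computed in $A[X]_{\m A[X]}$.

\begin{theorem}\label{main}
Let $A$ be a hypersurface. For every MCM module $M$ and every $n\geq0$,
\[
\frac{1}{2^d}\,\beta_1(M)\,b_I(n)\ \leq\ t_I(M,n)\ \leq\ \frac{\rho^d e(I)}{2^{d+1}}\,\beta_1(M)\,b_I(n).
\]
The first inequality is an equality for $M=\Om^dk$. Both are equalities if $I=\m$ and $e(\m)=2$.
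\end{theorem}

As $\beta_1(M)>0$ for non-free $M$, this contains \cite[Theorem 1.1]{P2}. The lower bound has a converse.

\begin{theorem}\label{converse}
Assume that $d\geq2$ and that $A$ has a canonical module. Suppose there is a constant $c>0$ such that, for every $I$ and every MCM module $M$, we have $t_I(M,n)\geq c\,\beta_1(M)b_I(n)$ for $n\gg0$. Then $A$ is a hypersurface.
\end{theorem}

\begin{point}
We turn to arbitrary Cohen--Macaulay rings. The next theorem describes the degrees that occur in terms of modules of finite length.
\end{point}

\begin{theorem}\label{degrees}
Assume $d\geq2$. Let $M_1,\dots,M_p$ be MCM modules and let $a_1,\dots,a_p\in\{-1,0,\dots,d-1\}$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item There is an $\m$-primary ideal $I$ with $\deg t_I^{M_j}=a_j$ for all $j$.
\item For each $r\in\{0,\dots,d-1\}$ there is a module $L_r$ of finite length such that $\Tor_1^A(M_j,L_r)\neq0$ precisely when $a_j\geq r$.
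\end{enumerate}
In particular, $r_I$ takes every value from $-1$ to $d-1$ as $I$ varies.
\end{theorem}

This gives an exact criterion for the conclusion of Puthenpurakal's theorem.

\begin{theorem}\label{criterion}
Assume $d\geq2$. Then $A$ has property {\rm (P)} if and only if
\begin{enumerate}
\item[\rm (R)] $\Tor_1^A(M,L)\neq0$ for every non-free MCM module $M$ and every module $L$ of finite length and infinite projective dimension.
\end{enumerate}
If $A$ has {\rm (P)} and a canonical module, then $A$ is Gorenstein. If $A$ has {\rm (P)} and is a complete intersection, then $A$ is a hypersurface.
\end{theorem}

Theorems \ref{converse} and \ref{criterion} suggest that only hypersurfaces have property (P). This is false.

\begin{theorem}\label{examples}
Let $d\geq2$. There is a Cohen--Macaulay local unique factorization domain of dimension $d$ and embedding dimension $d+c$ which has property {\rm (P)} and is
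\begin{enumerate}[\rm (1)]
\item Gorenstein, for every $c\geq3$;
\item not Gorenstein, for every $c\geq2$.
\end{enumerate}
\end{theorem}

Gorenstein rings of codimension two are complete intersections, so the range in (1) cannot be extended to $c=2$. Part (2) shows that the canonical module is needed in Theorem \ref{criterion}. These rings are not excellent, and we have not been able to decide whether a complete ring of dimension at least two with property (P) must be a hypersurface.

\begin{point}
Finally we determine when \eqref{limsup} holds. A module $M$ is a \emph{test module} if every module $N$ with $\Tor_i^A(M,N)=0$ for $i\gg0$ has finite projective dimension. The ring is \emph{Tor-friendly} if all modules of infinite projective dimension are test modules.
\end{point}

\begin{theorem}\label{test}
Assume that $d\geq2$ and that $k$ is uncountable. A module $M$ satisfies \eqref{limsup} for every $I$ if and only if it is a test module. Thus \eqref{limsup} holds for all $I$ and all non-free MCM modules if and only if $A$ is Tor-friendly.
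\end{theorem}

\emph{Techniques used in the proofs:} Thick subcategories play no role here. Up to modules of finite projective dimension, the quotients $A/I^n$ are the components of a finitely generated graded module over $(A/\m^s)[Y_1,\dots,Y_d]$ for some $s$. The key new step, Proposition \ref{realize}, is a converse: for $d\geq2$, every such module generated in degree zero arises from an ideal, after passing to an arithmetic progression of degrees. Theorem \ref{main} uses tensor products of matrix factorizations \cite{E,Y}. The reduction by filter-regular elements in Section 5 is adapted from \cite{P2}. Theorem \ref{examples} rests on Heitmann's theorem on completions of factorial rings \cite{H}; for earlier homological applications of Heitmann's constructions see \cite{KLOT}.

The paper is arranged as follows. Section 2 collects preliminaries, and Section 3 proves Theorem \ref{main}. In Section 4 we construct ideals with prescribed powers. Theorems \ref{degrees}, \ref{criterion} and \ref{converse} are proved in Section 5, Theorem \ref{examples} in Section 6, and Theorem \ref{test} in Section 7.

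\section{Preliminaries}

We use \cite{BH} for standard facts about Cohen--Macaulay rings. Throughout, $S=A[Y_1,\dots,Y_d]$ has the standard grading.

\begin{point}\label{acyclic}
Let $M$ be MCM and let $N$ have finite length and finite projective dimension. Then $\Tor_i^A(M,N)=0$ for all $i\geq1$. This is the acyclicity lemma, applied to the tensor product of $M$ with the minimal resolution of $N$.

If $\q$ is a parameter ideal, then the associated graded ring of $\q$ is a polynomial ring over $A/\q$. Hence $A/\q^n$ has finite projective dimension for all $n$.
\end{point}

\begin{point}\label{sim}
For modules $L,L'$ of finite length, write $L\sim L'$ if $\Tor_i^A(M,L)\cong\Tor_i^A(M,L')$ for all MCM modules $M$ and all $i\geq1$. Taking $d$-th syzygies, we then get the same isomorphisms for arbitrary $M$ and $i>d$. In particular $\beta_{d+1}(L)=\beta_{d+1}(L')$.

By \ref{acyclic}, if $L\subseteq L'$ and $L'/L$ has finite projective dimension, then $L\sim L'$.
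\end{point}

\begin{lemma}\label{graded}
Suppose $\q=(x_1,\dots,x_d)\subseteq I$ and $I^{\rho+1}=\q I^\rho$. Put $E_n=\q^n/I^{n+\rho}$. Then $E=\bigoplus_{n\geq0}E_n$ is a finitely generated graded $S$-module, $I^\rho E=0$, and $E_n\sim A/I^{n+\rho}$ for all $n\geq0$.
\end{lemma}

\begin{proof}
We have $I^{n+\rho}=I^\rho\q^n$. So $E$ is the Rees algebra of $\q$ modulo $I^\rho$, with $Y_i$ acting through $x_i$. The cokernel of $E_n\subseteq A/I^{n+\rho}$ is $A/\q^n$, and \ref{sim} applies.
\end{proof}

If $k$ is infinite, then $I$ has a reduction $\q$ generated by $d$ elements. In general some power of $I$ has such a reduction, see \cite[Section 8.3]{HS}.

\section{Proof of Theorem \ref{main}}

We first bound the length of Tor for a single module of finite length.

\begin{proposition}\label{single}
Let $A$ be a hypersurface, $M$ an MCM module, and $L$ a module annihilated by a parameter ideal $\af$. Put $a=\beta_1(M)$, $b=\beta_{d+1}(L)$ and $\tau=\ell(\Tor_1^A(M,L))$. Then
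\[
ab\ \leq\ 2^d\tau\ \leq\ \tfrac12\,\ell(A/\af)\,ab .
\]
\end{proposition}

\begin{proof}
We may assume that $A=Q/(f)$, with $(Q,\n)$ regular of dimension $d+1$, and that $M$ has no free summand. By \cite[Section 6]{E} there are $a\times a$ matrices $\phi,\psi$ over $\n$ with $\phi\psi=\psi\phi=f\cdot 1$ and $M=\coker\phi$. The minimal resolution $F$ of $M$ has differentials $\phi,\psi,\phi,\dots$. For $i\geq1$ it follows that
\[
\ell(\Tor_i^A(M,L))=a\ell(L)-\ell(\phi L^a)-\ell(\psi L^a)=\tau .
\]

\emph{The upper bound.} Let $K$ be the Koszul complex on $d$ generators of $\af$. Then $K\otimes F$ resolves $M/\af M$. Since $\af L=0$,
\[
\Tor^A_{d+1}(M/\af M,L)\cong\bigoplus_{j=0}^d\Tor^A_{d+1-j}(M,L)^{\binom dj}.
\]
This module has length $2^d\tau$. Computing it from the minimal resolution of $L$ instead, we get $2^d\tau\leq b\,\ell(M/\af M)$. The same argument applies to $\Om M$, with the same $\tau$. Add the two inequalities and use $\ell(M/\af M)+\ell(\Om M/\af\,\Om M)=a\,\ell(A/\af)$.

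\emph{The lower bound.} Let $N$ be obtained from $\Om^dL$ by discarding free summands. It is given by a matrix factorization $(\phi',\psi')$ of size $b$ with entries in $\n$. Let $X=X_0\oplus X_1$, with $X_i=Q^a$, carry the odd endomorphism $\delta$ that equals $\phi$ on $X_1$ and $\psi$ on $X_0$. Let $X'=X_0'\oplus X_1'$, with $X_i'=Q^b$, carry the odd endomorphism $\delta'$ that equals $\phi'$ on $X_1'$ and $-\psi'$ on $X_0'$. Then $\delta^2=f$ and $\delta'^2=-f$. Hence $C=X\otimes_QX'$ is a $\mathbb Z/2$-graded complex with differential
\[
\partial(u\otimes v)=\delta u\otimes v+(-1)^{|u|}u\otimes\delta'v .
\]
It is free of rank $4ab$ over $Q$, and $\partial C\subseteq\n C$.

The submodule $Z=\phi'X_1'\oplus X_1'$ of $X'$ is stable under $\delta'$, and $X'/Z=N$. Define $h\colon Z\rt Z$ by $h(\phi'v)=v$ and $h(v)=0$ for $v\in X_1'$. Then $\delta'h+h\delta'=1$, so $X\otimes_QZ$ is acyclic. Therefore
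\[
H(C)\cong H(X\otimes_QN)\cong\Tor_{d+1}^A(M,L)\oplus\Tor_{d+2}^A(M,L),
\]
which has length $2\tau$.

Now reduce $C$ successively modulo the $d+1$ elements of a regular system of parameters of $Q$. By the long exact homology sequence, each step at most doubles the total length of the homology. The last complex is $C/\n C$, which has zero differential. Thus $4ab\leq2^{d+1}\cdot2\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Passing to $A[X]_{\m A[X]}$ changes none of the numbers involved, so we may assume that $k$ is infinite. Let $\q=(x_1,\dots,x_d)$ be a minimal reduction of $I$ with $I^{\rho+1}=\q I^\rho$. If $\rho=0$, then $I=\q$ and all three terms vanish by \ref{acyclic}.

Let $\rho\geq1$. For each $n\geq0$ there is a module $L$ with $I^\rho L=0$ and $L\sim A/I^{n+1}$. Indeed, take $L=A/I^{n+1}$ if $n+1\leq\rho$, and use Lemma \ref{graded} otherwise. Apply Proposition \ref{single} to $L$ and $\af=(x_1^\rho,\dots,x_d^\rho)$. Since $\ell(A/\af)=\rho^de(I)$, we obtain both inequalities.

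The Poincar\'e series of $k$ is $(1+z)^d/(1-z)$, so $\beta_1(\Om^dk)=2^d$. This gives the first equality. If $e(\m)=2$, then $\m$ has reduction number one, and the two bounds for $I=\m$ coincide.
\end{proof}

\begin{remark}
The functions $\ell(\Ext^1_A(M,A/I^{n+1}))$ and $\ell(\Ext_A^{d+1}(A/I^{n+1},M))$ studied in \cite{P2} satisfy the same bounds. Indeed, $M^*=\Hom_A(M,A)$ has $\beta_1(M^*)=\beta_1(M)$, and both functions equal $t_I(M^*,n)$. For the first, transpose $\phi$ and $\psi$. For the second, use local duality.

The theorem also extends to the setting of \cite{P3}, with an upper constant depending only on $I$ and $N$. Let $N$ be perfect with $\ell(N/IN)$ finite, and assume $k$ infinite. Choose $\q\subseteq I$, generated by an $N$-regular sequence, and $\rho$ with $I^{\rho+1}N=\q I^\rho N$. Then $N/I^{n+\rho}N\sim\q^nN/I^{n+\rho}N$. The latter module is annihilated by $I^\rho+\ann N$ for every $n$, so Proposition \ref{single} applies with a fixed $\af$.
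\end{remark}

\section{Ideals with prescribed powers}

The following is the converse of Lemma \ref{graded} promised in the introduction.

\begin{proposition}\label{realize}
Assume $d\geq2$. Let $E$ be a finitely generated graded $S$-module that is generated in degree zero and annihilated by a power of $\m$. Then there are an $\m$-primary ideal $I$ and an integer $m\geq1$ such that
\[
A/I^n\sim E_{mn-1}\qquad\text{for all }n\geq1 .
\]
\end{proposition}

\begin{proof}
Choose a parameter ideal $\q=(x_1,\dots,x_d)$ that annihilates $E$. Put $R=A/\q$ and
\[
G=\bigoplus_{j\geq0}\q^j/\q^{j+1}=R[X_1,\dots,X_d].
\]
Let $E_0$ be generated by $g\geq1$ elements. Put $b=g+2$ and $\p=(x_1^b,\dots,x_d^b)$.

Let $Y_i$ act on $G$ as $X_i^b$, and set $W_n=G_{bn+1}$. Then $W=\bigoplus_{n\geq0}W_n$ is a graded free module over $R[Y_1,\dots,Y_d]$. A basis is given by the monomials in $W$ all of whose exponents are less than $b$. This basis contains the $g$ elements
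\[
X_1^iX_2^{b+1-i}\in W_1,\qquad 2\leq i\leq b-1 .
\]
Send these to the generators of $E_0$, and send the other basis elements to zero. This defines a surjection of graded $S$-modules $\pi\colon W\rt E(-1)$.

Let $V_n\subseteq\q^{bn+1}$ be the preimage of $\ker\pi_n$. Then
\begin{equation}\label{V}
\q^{bn+2}\subseteq V_n,\qquad \p V_n\subseteq V_{n+1},\qquad V_0=\q,\qquad \q^{bn+1}/V_n\cong E_{n-1}.
\end{equation}
For $n\geq0$ define
\[
I_n=\p^n+V_n\ \subseteq\ J_n=\p^n+\q^{bn+1}.
\]

The image of $\p^n$ in $G_{bn}$ is spanned by the distinct monomials of degree $n$ in $X_1^b,\dots,X_d^b$. This has two consequences. First, $\q^{bn}/J_n$ is free over $R$, so $A/J_n$ has finite projective dimension over $A$. Second, $\p^n\cap\q^{bn+1}=\p^n\q$, and this ideal lies in $V_n$ by \eqref{V}. Hence $I_n\cap\q^{bn+1}=V_n$ and $J_n/I_n\cong E_{n-1}$. By \ref{sim},
\begin{equation}\label{In}
A/I_n\sim E_{n-1}\qquad(n\geq1).
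\end{equation}

It remains to pass from the ideals $I_n$ to powers of one ideal. We have $V_sV_n\subseteq\q^{b(s+n)+2}\subseteq V_{s+n}$. Together with \eqref{V} this gives $I_sI_n\subseteq I_{s+n}$. In particular $\bigoplus I_n$ is a submodule of $\bigoplus\q^{bn}$ over the Rees algebra of $\p$. The larger module is finitely generated, because $\q^{b(n+1)}=\p\q^{bn}$ for $n\geq d-1$. So there is $m\geq1$ with $I_{n+1}=\p I_n$ for all $n\geq m$.

The ideal $I=I_m$ is $\m$-primary, and
\[
I_{mn}=\p^{m(n-1)}I\subseteq I^n\subseteq I_{mn}\qquad(n\geq1).
\]
The assertion now follows from \eqref{In}.
\end{proof}

\begin{corollary}\label{sum}
Assume $d\geq2$, and let $L_0,\dots,L_{d-1}$ be modules of finite length. There are an $\m$-primary ideal $I$ and an integer $m\geq1$ such that
\[
A/I^n\ \sim\ \bigoplus_{r=0}^{d-1}L_r^{\binom{mn-1+r}{r}}\qquad\text{for all }n\geq1 .
\]
\end{corollary}

\begin{proof}
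Take $E=\bigoplus_rL_r\otimes_AS/(Y_{r+2},\dots,Y_d)$ in Proposition \ref{realize}.
\end{proof}

\section{Proofs of Theorems \ref{degrees}, \ref{criterion} and \ref{converse}}

\begin{proof}[Proof of Theorem \ref{degrees}]
(ii)$\Rightarrow$(i). For the ideal of Corollary \ref{sum}, the degree of $t_I^{M_j}$ is the largest $r$ with $\Tor_1^A(M_j,L_r)\neq0$. It is $-1$ if there is no such $r$. Hence it equals $a_j$. Choosing one $L_r$ to be $k$ and the others zero gives $r_I=r$, and choosing all of them zero gives $r_I=-1$. This proves the last sentence of the theorem.

(i)$\Rightarrow$(ii). Replacing $I$ by a power does not change the degrees, so we may assume that Lemma \ref{graded} applies. Let $D$ be a finitely generated graded $S$-module annihilated by a power of $\m$. Write $h_j^D$ for the Hilbert polynomial of the finitely generated graded $S$-module $\Tor_1^A(M_j,D)$. For the module $E$ of Lemma \ref{graded} we have $\deg h^E_j=a_j$.

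Given $D$, prime avoidance provides a form $y\in S$ of some degree $s>0$ that acts injectively in large degrees on each of the modules
\[
D,\qquad M_j\otimes_AD,\qquad\Tor_1^A(M_j,D)\qquad(1\leq j\leq p).
\]
For $n\gg0$ the sequence $0\rt D_{n-s}\rt D_n\rt(D/yD)_n\rt0$ is exact. By the choice of $y$, it stays exact after applying $\Tor_1^A(M_j,-)$. So
\[
h_j^{D/yD}(z)=h_j^D(z)-h_j^D(z-s).
\]

Start with $E$ and repeat this step $r$ times. We reach a module $D$ such that $h^D_j\neq0$ precisely when $a_j\geq r$. Take $L_r=D_n$ with $n$ sufficiently large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume (R), and let $L$ have finite length. By (R) and \ref{acyclic}, $\Tor_1^A(M,L)$ vanishes either for all non-free MCM modules $M$ or for none of them. By Theorem \ref{degrees}, two such modules cannot have different degrees for the same ideal. So (P) holds.

Conversely, suppose that $M$ and $L$ violate (R). Apply Corollary \ref{sum} with $L_{d-1}=L$ and the other $L_r$ zero. We get an ideal with $t_I^M=0$ and $r_I=d-1$, so (P) fails.

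Next suppose that (R) holds and that $A$ has a canonical module $\omega$. Let $\q$ be a parameter ideal and $R=A/\q$, and let $y_1,\dots,y_e$ generate $\m R$. Define $L$ by the exact sequence
\[
0\rt\soc R\rt R\xrightarrow{\ (y_1,\dots,y_e)\ }R^e\rt L\rt0 .
\]
As $\projdim_AR$ is finite and $\projdim_Ak$ is infinite, $\projdim_AL=\infty$. Put $\bar\omega=\omega/\q\omega$. Since $\q$ is generated by a sequence that is regular on $A$ and on $\omega$,
\[
\Tor_1^A(\omega,L)\cong\Tor_1^R(\bar\omega,L)\cong\soc\bar\omega/(\soc R)\bar\omega .
\]
The $R$-module $\bar\omega$ is faithful and has simple socle, so this quotient is zero. By (R), $\omega$ is free. Thus $A$ is Gorenstein.

Finally let $\widehat A=Q/(f_1,\dots,f_c)$, where $(Q,\n)$ is regular, $f_1,\dots,f_c$ is a regular sequence in $\n^2$, and $c\geq2$. We show that (R) fails. Choose non-free MCM modules $X_1$ over $A_1=Q/(f_1)$ and $X_2$ over $A_2=Q/(f_2,\dots,f_c)$. The modules $N_i=X_i\otimes_{A_i}\widehat A$ are obtained by killing regular sequences. So they are non-free MCM $\widehat A$-modules, and
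\[
N_1\otimes^{\mathbf L}_{\widehat A}N_2\simeq X_1\otimes^{\mathbf L}_{A_1}N_2\simeq X_1\otimes_Q^{\mathbf L}X_2 .
\]
The last complex has bounded homology. For a parameter ideal $\q$, the modules $L_i=N_i/\q N_i$ therefore have finite length and infinite projective dimension over $A$, and $\Tor_j^A(L_1,L_2)=0$ for $j\gg0$. A high syzygy of $L_1$, together with $L_2$, violates (R).
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $L$ have finite length. By Corollary \ref{sum}, with $L_0=L$ and the other $L_r$ zero, there is an ideal $I$ such that $A/I^n\sim L$ for all $n\geq1$. The hypothesis gives
\begin{equation}\label{unif}
\ell(\Tor_1^A(M,L))\geq c\,\beta_1(M)\beta_{d+1}(L)
\end{equation}
for all MCM modules $M$. In particular (R) holds, and $A$ is Gorenstein by Theorem \ref{criterion}.

Let $R$ be the quotient of $A$ by a parameter ideal. It is self-injective. So there are exact sequences $0\rt N_j\rt R^{m_j}\rt N_{j+1}\rt0$ for $j\geq0$, with $N_0=k$. Each $N_j$ has infinite projective dimension over $A$, so $\beta_{d+1}(N_j)\geq1$. Dimension shifting, using \ref{acyclic}, gives
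\[
\Tor_1^A(\Om^{d+j}k,N_j)\cong\Tor_{j+1}^A(\Om^dk,N_j)\cong\Tor_1^A(\Om^dk,k).
\]
Now \eqref{unif} yields $\beta_{d+1}(k)\geq c\,\beta_{d+j+1}(k)$ for all $j$. A non-regular local ring whose residue field has bounded Betti numbers is a hypersurface, see \cite[Section 8.1]{Av}.
\end{proof}

\section{Proof of Theorem \ref{examples}}

Fix a field $k$. We use the Artinian local rings
\begin{align*}
R_1&=k[u_1,\dots,u_c]/(u_iu_j,\ u_i^2-u_j^2: i\neq j)&&(c\geq3),\\
R_2&=k[u_1,\dots,u_c]/(u_1,\dots,u_c)^2&&(c\geq2).
\end{align*}
The first is Gorenstein with Hilbert function $1,c,1$. The second is not Gorenstein.

Over $R_1$, three consecutive vanishing Tor modules force freeness. This is a special case of results of Huneke, \c{S}ega and Vraciu \cite{HSV}, and we include a proof.

\begin{lemma}\label{three}
If $U,V$ are non-free finitely generated modules over $R=R_1$, then $\Tor_i^R(U,V)\neq0$ for some $i\in\{1,2,3\}$.
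\end{lemma}

\begin{proof}
Let $\n$ be the maximal ideal of $R$, so that $\n^2=\soc R$. After discarding free summands we have $\n^2U=\n^2V=0$. Let $(F,\partial)$ be the minimal resolution of $U$, with ranks $b_i>0$, and put $U_i=\Om^iU$. Suppose that the three Tor modules vanish, and let $i\in\{1,2,3\}$.

The map $U_i\otimes V\rt F_{i-1}\otimes V$ is injective. A direct summand $k$ of $U_i$ would lie in $\n^2F_{i-1}$ and would contribute to the kernel, so there is none. Hence $\n U_i=\soc U_i$. Since $\n^2U_{i-1}=0$, this socle is $\n^2F_{i-1}$. So $\ell(U_i)=b_i+b_{i-1}$. From $\ell(U_2)+\ell(U_3)=(c+2)b_2$ we obtain $b_1+b_3=cb_2$.

Every map $\partial_j\otimes V$ kills $F_j\otimes\n V$ and has image in $F_{j-1}\otimes\n V$. Exactness therefore gives
\[
\ker(\partial_i\otimes V)=\im(\partial_{i+1}\otimes V)=F_i\otimes\n V\qquad(i=1,2,3).
\]
With $\gamma=\ell(\n V)/\ell(V/\n V)$, it follows that $b_2=\gamma b_1$ and $b_3=\gamma b_2$. Thus $\gamma^2-c\gamma+1=0$. This equation has no rational root when $c\geq3$.
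\end{proof}

\begin{point}\label{char}
Let $B$ be a local ring, and let $C$ be either $B[[y]]$ or $B[y]_{(\m_B,y)}$. For a $C$-module $L$ of finite length there is an exact sequence of $C$-modules
\[
0\rt C\otimes_BL\xrightarrow{\ y-\nu\ }C\otimes_BL\rt L\rt0 .
\]
Here $C$ acts on the left factor, and $\nu=1\otimes y$ is a nilpotent $C$-linear map. The sequence is obtained from the usual one over $B[y]$ by flat base change.
\end{point}

\begin{proposition}\label{dimtwo}
Let $R$ be $R_1$ or $R_2$. If $B$ is a normal local domain with completion $T=R[[x_1,x_2]]$, then $B$ satisfies {\rm (R)}.
\end{proposition}

\begin{proof}
Let $\n$ be the maximal ideal of $R$. Since $B$ is normal of dimension two, every MCM $B$-module embeds in a free module and is locally free on the punctured spectrum. Both properties pass to its completion. Let $N$ be the completion of a non-free MCM $B$-module. Let $L$ have finite length and infinite projective dimension.

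The map $R\rt T$ is flat and $T/\n T$ is regular. Hence a finitely generated $T$-module that is free over $R$ has finite projective dimension over $T$. So neither $N$ nor $L$ is free over $R$.

Put $L^0=T\otimes_RL$, $L^1=T\otimes_{R[[x_1]]}L$ and $L^2=L$. By \ref{char} and flat base change, there are exact sequences of finitely generated $T$-modules
\[
0\rt L^{p-1}\xrightarrow{\ x_p-\nu_p\ }L^{p-1}\rt L^p\rt0\qquad(p=1,2)
\]
with $\nu_p$ nilpotent. For $j\geq1$ the module $\Tor_j^T(N,L^{p-1})$ has finite length, so $x_p-\nu_p$ acts nilpotently on it. If this action is surjective or injective, the module is zero.

By the long exact sequence, $\Tor_j^T(N,L^p)=0$ thus implies $\Tor_j^T(N,L^{p-1})=0$. When $j\geq2$ it also implies $\Tor_{j-1}^T(N,L^{p-1})=0$. Since $\Tor_j^T(N,L^0)=\Tor_j^R(N,L)$, we obtain
\begin{align}
\Tor_1^T(N,L)=0\ &\Longrightarrow\ \Tor_1^R(N,L)=0,\label{one}\\
\Tor_3^T(N,L)=0\ &\Longrightarrow\ \Tor_j^R(N,L)=0\text{ for }j=1,2,3.\label{threeeq}
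\end{align}

Now suppose that $M$ is a non-free MCM $B$-module with $\Tor_1^B(M,L)=0$.

\emph{Case $R=R_2$.} Take $N=\widehat M$. It is a submodule of a free $R$-module $F$. If $N\cap\n F=\n N$, then a basis of $N/\n N$ lifts to part of a basis of $F$, and $N$ is free over $R$. This is not the case, so there is an element of $N\cap\n F$ outside $\n N$. It is killed by $\n$, so it spans a direct summand $k$ of the $R$-module $N$. By \eqref{one} we get $\Tor_1^R(k,L)=0$, a contradiction.

\emph{Case $R=R_1$.} The ring $B$ is Gorenstein, so up to free summands $M$ is the second syzygy of a non-free MCM module. Let $N$ be the completion of that module. Then $\Tor_3^T(N,L)=0$.

As $R$ is self-injective, $N=P\oplus U$ as an $R$-module, where $P$ is free, $U\neq0$ and $\n^2U=0$. We claim that $U$ is finitely generated over $R$. Let $0\rt U'\rt F\rt U\rt0$ be a minimal free cover. Then
\[
U'/\n U'\cong\Tor_1^R(k,N)\cong\Tor_1^T(T/\n T,N)
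\]
is finite dimensional over $k$. Since $\n$ is nilpotent, $U'$ has finite length. It contains $\n^2F$, so $F$ has finite rank. This proves the claim. Now \eqref{threeeq} contradicts Lemma \ref{three} for $U$ and $L$.
\end{proof}

\begin{lemma}\label{ascent}
If a Cohen--Macaulay local ring $B$ satisfies {\rm (R)}, then so does $C=B[y]_{(\m_B,y)}$.
\end{lemma}

\begin{proof}
Let $M$ be an MCM $C$-module, and let $L$ have finite length and infinite projective dimension over $C$. Assume $\Tor_1^C(M,L)=0$. By \ref{char}, $L$ also has infinite projective dimension over $B$.

Put $H_i=\Tor_i^C(M,C\otimes_BL)$. By \ref{char}, the map $y-\nu$ is surjective on $H_1$ and injective on $H_0$. Since $\nu$ is nilpotent, the surjectivity gives $H_1=yH_1$. So $H_1=0$ by Nakayama's lemma. On the kernel of $y$ in $H_0$, the map $y-\nu$ is both nilpotent and injective. So $y$ is injective on $H_0$.

Let $L'$ be the cokernel of the injective map $y$ on $C\otimes_BL$. This is the $B$-module $L$ with $y$ acting as zero. The long exact sequence shows that $\Tor_1^C(M,L')=0$. As $y$ is $M$-regular, this says $\Tor_1^B(M/yM,L)=0$. By (R) for $B$, the MCM module $M/yM$ is free. Hence $M$ is free.
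\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Heitmann \cite{H} proved that a complete local ring is the completion of a local unique factorization domain if it has depth at least two and no non-zero element of its prime ring is a zerodivisor. Apply this to $R_1[[x_1,x_2]]$ for (1) and to $R_2[[x_1,x_2]]$ for (2). We obtain a two-dimensional Cohen--Macaulay factorial ring $B$ of embedding dimension $c+2$, which is Gorenstein exactly in case (1). It satisfies (R) by Proposition \ref{dimtwo}.

Let $A$ be obtained from $B$ by adjoining $d-2$ variables and localizing at the origin. Then $A$ is factorial, has the required dimension and embedding dimension, and is Gorenstein exactly when $B$ is. It satisfies (R) by Lemma \ref{ascent}, and hence (P) by Theorem \ref{criterion}.
\end{proof}

\begin{remark}
The completions of these rings do not have property (P). In case (2) this follows from Theorem \ref{criterion}. In case (1), take $u=u_1$ and $v=u_1+u_2$. Then $(u)\cap(v)=(uv)$ in $R_1$, so the modules $\widehat A/u\widehat A$ and $R_1/vR_1$ violate (R) over $\widehat A$.
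\end{remark}

\section{Proof of Theorem \ref{test}}

For Gorenstein rings, the sufficiency in Theorem \ref{test} is \cite[Theorem VII]{PP}. We prove a version valid over all local rings. Let $\mu$ denote the minimal number of generators.

\begin{proposition}\label{general}
Let $(A,\m,k)$ be any Noetherian local ring with $k$ uncountable, and let $E$ be a finitely generated graded module over $A[Y_0,\dots,Y_s]$. For a module $M$, let $\delta_i(M)$ be the degree of the eventually polynomial function $n\mapsto\mu(\Tor_i^A(M,E_n))$. Then $\delta_i(k)$ has a constant value $\delta$ for $i\gg0$, and $\limsup_i\delta_i(M)=\delta$ for every test module $M$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the sheaf on $\mathbb P^s_A$ defined by $E$, and put
\[
Z_i(M)=\{z\in\mathbb P^s_k:\Tor_i^A(M,\mathcal E_z)\neq0\}.
\]
By Nakayama's lemma this is the support of the sheaf defined by $\Tor_i^A(M,E)\otimes_Ak$. So it is closed of dimension $\delta_i(M)$.

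The local ring $\mathcal O_z$ of $\mathbb P_A^s$ is flat over $A$. If $z\notin Z_i(k)$ with $i\geq1$, then the $(i-1)$-st syzygy of $\mathcal E_z$ over $\mathcal O_z$ is flat over $A$, by the local criterion for flatness. Hence $Z_j(M)\subseteq Z_i(k)$ for all $M$ and all $j\geq i$. In particular the sets $Z_i(k)$ decrease to a closed set $Z$, of dimension $\delta$ say, and $Z_j(M)\subseteq Z$ for $j\gg0$.

Let $z$ be a closed point of $Z$, and let $K$ be the Koszul complex on generators of the maximal ideal of $\mathcal O_z$. The residue field at $z$ is finite over $k$, so the homology of $K\otimes\mathcal E_z$ has finite length over $A$. Resolve this complex by finitely generated free $A$-modules, and let $N$ be the cokernel of a sufficiently high differential.

A complex $D$ of finitely generated $\mathcal O_z$-modules has bounded homology if and only if $K\otimes D$ does, by Nakayama's lemma. Consequently, for every module $X$,
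\[
\Tor_i^A(X,N)=0\text{ for }i\gg0\iff\Tor_i^A(X,\mathcal E_z)=0\text{ for }i\gg0 .
\]
Taking $X=k$ shows that $\projdim N=\infty$. Taking for $X$ a test module $M$ then shows that $z\in Z_i(M)$ for infinitely many $i$.

Thus, for each $j$, the sets $Z_i(M)$ with $i\geq j$ cover the closed points of $Z$. Over an uncountable field, countably many closed subsets of dimension less than $\dim Z$ cannot do this. So $\delta_i(M)=\delta$ for infinitely many $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
Take $E=\bigoplus_{n\geq0}I^{n+1}$, a finitely generated module over the Rees algebra of $I$. For $i\geq1$ the components of $\Tor_i^A(M,E)$ are the modules $\Tor_{i+1}^A(M,A/I^{n+1})$. They have finite length, so by finite generation they are all annihilated by one power of $\m$. Hence $\delta_i(M)=r_I^{i+1}(M)$.

For $i>d$ and any $L$ of finite length, $\Tor_i^A(k,L)$ vanishes if and only if $\projdim L$ is finite. Theorem \ref{degrees}, applied to $\Om^dk$ and $\Om^{i-1}k$, therefore gives $r^i_I(k)=r_I$. By Proposition \ref{general}, every test module satisfies \eqref{limsup}.

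If $M$ is not a test module, there is a module $N$ of infinite projective dimension with $\Tor_i^A(M,N)=0$ for $i\gg0$. For a parameter ideal $\q$, the module $L=\Om^dN/\q\,\Om^dN$ has the same two properties and has finite length. Apply Corollary \ref{sum} with $L_{d-1}=L$ and the other $L_r$ zero. The resulting ideal has $r_I=d-1$, while $r_I^i(M)=-1$ for $i\gg0$. So \eqref{limsup} fails.

The last assertion follows because a module of infinite projective dimension is a test module if and only if its $d$-th syzygy is, and that syzygy is MCM and non-free.
\end{proof}

\end{document}
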